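\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint}
\allowdisplaybreaks
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Dyadic domination beyond the Dini condition]{Dyadic domination beyond the Dini condition, and a square-Dini $A_2$ theorem for the $q$-variation of singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $L^2$-bounded $q$-variation of a convolution singular integral whose kernel is smooth along rays, or along spheres. We dominate it pointwise by a convergent series of positive dyadic shifts, with no continuity assumption in the other directions. We deduce the $A_2$ theorem whenever the modulus of continuity satisfies $\int_0^1\omega(t)^2\ud t/t<\infty$. For kernels with no continuity, we obtain the sharp power of $[w]_{A_p}$ for the $q$-variation, for all $1<p<\infty$. Radial examples show that both results are optimal in their scales.
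\end{abstract}

\maketitle

\section{Introduction}

For a Calder\'on--Zygmund operator $T$, the $A_2$ theorem of Hyt\"onen \cite{H} is the estimate
\begin{equation}\label{eq:A2}
 \|Tf\|_{L^2(w)}\lesssim[w]_{A_2}\|f\|_{L^2(w)}.
\end{equation}
Hyt\"onen, Lacey and P\'erez \cite{HLP} extended it to the $q$-variation of the smooth truncations,
\[
 V_q^\phi Tf(x):=\sup_{t_0<\dots<t_N}\Big(\sum_i|T^\phi_{t_i}f(x)-T^\phi_{t_{i+1}}f(x)|^q\Big)^{1/q},
\]
assuming an unweighted bound for this operator. Their main theorem dominates $V_q^\phi Tf$ pointwise by $Mf$ and finitely many series $\sum_k\omega(2^{-k})S_k|f|$, where $\omega$ is the modulus of continuity of the kernel and $S_k$ is a positive dyadic shift. This needs the Dini condition $\int_0^1\omega(t)\ud t/t<\infty$, and the weighted bound needs one more logarithm. The logarithm was removed by Lacey \cite{Lacey} for maximal truncations, and by de Fran\c{c}a Silva and Zorin-Kranich \cite{FZ} for the variation. For general kernels the Dini condition cannot be relaxed (Remark~\ref{rem:Dini}).

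More is true for homogeneous kernels $\Omega(x/|x|)|x|^{-d}$, which are the examples given in \cite{HLP}. For bounded $\Omega$, the bound $[w]_{A_2}^2$ for $T$ and its maximal truncation $T_*$ was proved in \cite{HRT,CCDO,DHL}. Honz\'ik and Lerner \cite{HL} recently lowered it to $[w]_{A_2}^{3/2}$, which matches an example of Honz\'ik; they report an independent proof for $T$ by K.~Li. They also proved \eqref{eq:A2} for homogeneous kernels under the case $r=1$ of the condition
\begin{equation}\label{eq:Dr}
 \int_0^1\omega(t)^r\Big(\log\frac et\Big)^{r/2-1}\frac{\ud t}{t}<\infty,
\end{equation}
which weakens as $r$ grows. For the variation with bounded $\Omega$, the weak $(1,1)$ bound is in \cite{BS}. The best strong type weighted bound that we know of is $[w]_{A_p}^{(2+1/q)\max\{1,1/(p-1)\}}$, due to Chen, Hong and Li \cite{CHL}. They asked whether it is sharp and whether it must depend on $q$.

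We prove a pointwise dyadic domination of $V_q^\phi T$ with \emph{no condition on $\omega$}, for a class of kernels that contains all bounded homogeneous and radial ones. The series converges because the shifts themselves are exponentially small on $L^p$. It implies
\begin{equation}\label{eq:main}
 \|V_q^\phi T\|_{L^p(w)}\lesssim[w]_{A_p}^{\max\{1,\frac1{p-1}\}}\Big(\int_{2^{-m}}^1\omega(t)^2\frac{\ud t}t\Big)^{1/2},\qquad m=[w]_{A_p}^{\min\{1,\frac1{p-1}\}}.
\end{equation}
Thus the $A_2$ theorem holds under the \emph{square Dini condition}, the case $r=2$ of \eqref{eq:Dr}. This improves on \cite{HL} already for the linear operator. In our class the theorem fails for every $r>2$. At the other extreme, $\omega\equiv1$ gives the sharp power of $[w]_{A_p}$ for the variation, for all $p$ and independently of $q$.

These statements have three limits. We do not prove that the square Dini condition is necessary for each individual $\omega$. Our lower bounds use radial kernels, so for homogeneous kernels we claim sharpness only for the power $[w]_{A_2}^{3/2}$, by \cite{HL}. The variation of the sharp truncations is treated only with $\omega\equiv1$.

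The domination is proved in Section~\ref{sec:dom}, and the shifts are estimated in Section~\ref{sec:shifts}. The last section contains \eqref{eq:main} and the examples.

Several ideas are borrowed. Lemma~\ref{lem:smooth} is a localized form of the microlocal argument of Seeger \cite{Seeger}. Doubly exponential scales, combined with interpolation with change of measure, were used in \cite{HRT}. The recursive stopping time follows \cite{Lacey}, and Lemma~\ref{lem:parallel} is the parallel stopping argument of \cite{H2}. A balance between $s$ and $k/s$, as in Proposition~\ref{prop:one}, also underlies \cite{HL}. There the complexities $k$ are summed by the triangle inequality. To square-sum them, we keep track of the consecutive generations in which each exceptional set is created.

\section{The dyadic domination theorem for variation operators}\label{sec:dom}

Fix $d\geq2$ and a finite set $\mathcal B$ of real $d\times d$ matrices with $\bigcap_{B\in\mathcal B}\ker B^{T}=\{0\}$. Let $K$ be a function on $\R^d\setminus\{0\}$ such that
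\begin{gather}
 |K(x)|+|Bx\cdot\nabla K(x)|\lesssim|x|^{-d},\qquad B\in\mathcal B,\label{eq:K1}\\
 |K(x-h)-K(x)|\lesssim\omega(|h|/|x|)\,|x|^{-d},\qquad |x|>2|h|.\label{eq:K2}
\end{gather}
The derivative is distributional. The function $\omega$ is nondecreasing and subadditive on $(0,\infty)$, with $\omega(1)=1$. We allow $\omega\equiv1$, in which case \eqref{eq:K2} is no restriction. The choice $\mathcal B=\{I\}$ covers homogeneous kernels with bounded $\Omega$. A basis of the antisymmetric matrices covers $h(|x|)\Omega(x/|x|)|x|^{-d}$ with $h$ bounded and $\Omega$ Lipschitz.

Let $T_t^\phi f:=(\phi(\cdot/t)K)*f$. Here either $\phi$ is smooth with $1_{B(0,1)^c}\leq\phi\leq1_{B(0,1/2)^c}$, or $\phi=1_{B(0,1)^c}$; \emph{in the second case we take $\omega\equiv1$}. Fix $2<q\leq\infty$, and write $\|\vec y\|$ for the $q$-variation of $\vec y=\{y_t\}_{t>0}$. We assume the obviously necessary condition
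\begin{equation}\label{eq:L2}
 \|V_q^\phi Tf\|_{L^2}\lesssim\|f\|_{L^2}.
\end{equation}
For homogeneous kernels with bounded $\Omega$ of mean zero, it holds for the sharp cut-off by \cite{CJRW}, and hence for radial smooth cut-offs by averaging, as in \cite{HLP}. Implicit constants depend only on $d,p,q,\phi,\mathcal B$ and the constants in \eqref{eq:K1}--\eqref{eq:L2}.

We write $\av f_Q=\fint_Qf$. A dyadic subcube $R\subset Q$ has \emph{depth} $n$ in $Q$ if $\ell(R)=2^{-n}\ell(Q)$. A \emph{sparse operator} is a sum $\sum_Q\av f_Q1_Q$ over cubes that have pairwise disjoint subsets of measure $\gtrsim|Q|$.

\emph{The letters $k,s$ always range over $1,2,4,8,\dots$.} Given $k$, we call $s$ \emph{small} if $s\leq k^{1/4}$, and \emph{large} if $k^{1/4}<s\leq k$. For $\nu=0,1,2,\dots$ let
\[
 \mathcal K_\nu:=\{k:2^\nu\leq\log_2(2k)<2^{\nu+1}\},\qquad\Lambda_\nu:=2^{4^\nu}.
\]
For any fixed $c,C>0$ we have
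\begin{equation}\label{eq:Lambda}
 k^C\lesssim\Lambda_\nu,\qquad\Lambda_\nu^C\lesssim2^{ck^{1/4}}\qquad(k\in\mathcal K_\nu).
\end{equation}

Our shifts live on the dyadic subcubes of finitely many disjoint \emph{top cubes}. They are built from two kinds of data.
\begin{itemize}
\item For each $\nu$, a family $\mathcal L_\nu$ containing the top cubes. The \emph{children} of any $P\in\mathcal L_\nu$, that is, the maximal members strictly inside $P$, have total measure at most $|P|/\Lambda_\nu$.
\item For each $Q$ and $s$, a union $Z_{Q,s}$ of cubes of depth $s$ in $Q$. For a fixed $\varepsilon>0$ and all $R$ and $s$,
\begin{equation}\label{eq:thin}
 \sum_{Q\subset R}|Z_{Q,s}|\lesssim2^{-\varepsilon s}|R|.
\end{equation}
\end{itemize}
The \emph{corona} $\mathcal C(P)$ of $P\in\mathcal L_\nu$ consists of the subcubes of $P$ that lie in none of its children.

Let $k\in\mathcal K_\nu$ and $s\leq k$. Among the maximal members of $\mathcal L_\nu$ strictly inside $Q$, take those of depth in $(s/2,s]$, and let $F_{Q,k,s}$ be the part of $Z_{Q,k}$ that they cover. Put $E_{Q,k,s}:=Q$ for small $s$, and
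\[
 E_{Q,k,s}:=\bigcup\{Z_{R,s'}:R\text{ of depth}<k\text{ in }Q,\ s\leq s'\leq k\}
\]
for large $s$. We call
\[
 S_k:=\sum_{s\leq k}S_{k,s},\qquad S_{k,s}f:=\sum_Q1_{F_{Q,k,s}}\av{1_{E_{Q,k,s}}f}_Q,
\]
a \emph{sequence of thin shifts}. The sets $F_{Q,k,s}$ are disjoint in $s$, so $S_k$ is a positive dyadic shift of complexity at most $2k$. Proposition~\ref{prop:one} will show that $\|S_k\|_{L^p\to L^p}\lesssim2^{-ck}$ for $1<p<\infty$.

\begin{theorem}\label{thm:dom}
Assume \eqref{eq:K1}--\eqref{eq:L2}, and let $f$ be bounded and supported in a cube $Q_0$. Then almost everywhere
\[
 1_{Q_0}V_q^\phi Tf\lesssim Mf+\mathcal A|f|+\sum_{u\in\{0,\frac13,\frac23\}^d}\sum_{k}\Big(\frac1k\mathcal A_k^u+\omega(2^{-k/2})\big(S_k^u+(S_k^u)^*\big)\Big)|f|.
\]
Here $\mathcal A$ and $\mathcal A^u_k$ are sparse operators, and $(S_k^u)_k$ is a sequence of thin shifts in the system $\mathscr D^u:=\{2^{-j}([0,1)^d+n+(-1)^ju):j\in\Z,\,n\in\Z^d\}$. These operators depend on $f$ and $Q_0$, but their constants do not.
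\end{theorem}

We start the proof by decomposing $\vec Tf:=\{T_t^\phi f\}_{t>0}$. Identities between families are understood for each $t$. All our families vanish for large $t$, so that
\begin{equation}\label{eq:interp}
 \sup_t|y_t|\leq\|\vec y\|\leq\big(2\|\vec y\|_{V^1}\sup_t|y_t|\big)^{1/2}.
\end{equation}
Choose a smooth $\psi$ supported in $\frac1{40}\leq|z|\leq\frac1{10}$ with $\sum_{\ell\in2^\Z}\psi(z/\ell)=1$. Let $\vec K_\ell(z):=\{\phi(z/t)\psi(z/\ell)K(z)\}_t$. Then
\[
 \|\vec K_\ell(z)\|_{V^1}\lesssim\ell^{-d},\qquad\|\vec K_\ell(z)-\vec K_\ell(z')\|_{V^1}\lesssim\omega(|z-z'|/\ell)\ell^{-d}.
\]
For smooth $\phi$, differentiate in $t$ and use $\min\{\tau,1\}\lesssim\omega(\tau)$. For the sharp cut-off, the first bound is clear and implies the second.

Let $\eta(x):=\prod_i(1-3|x_i|)_+$ and $\eta_Q(x):=\eta((x-c_Q)/\ell(Q))$, where $c_Q$ is the centre of $Q$. For each side length, the $\eta_Q$ with $Q\in\bigcup_u\mathscr D^u$ form a partition of unity. With $m_Qf:=\int\eta_Qf/\int\eta_Q$, we get $\vec T=\vec T_0+\sum_u\sum_{Q\in\mathscr D^u}T_Q$, where
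\[
 \vec T_0f:=\sum_Q(m_Qf)\,\vec K_{\ell(Q)}*\eta_Q,\qquad T_Qf:=\vec K_{\ell(Q)}*\big(\eta_Q(f-m_Qf)\big).
\]
The kernel of $T_Q$ is supported in $Q\times Q$ and has integral zero in each variable.

When $Q$ is understood, $\E_n$ denotes averaging over the cubes of depth $n$ in $Q$, and $\Delta_n:=\E_{n+1}-\E_n$. Then $T_Q=\sum_kT_Q^k$, where
\begin{equation}\label{eq:size}
 T_Q^k:=\E_kT_Q\E_k-\E_{\lfloor k/2\rfloor}T_Q\E_{\lfloor k/2\rfloor},\qquad\|T_Q^kf(x)\|\lesssim\omega(2^{-k/2})\av{|f|}_Q.
\end{equation}
For fixed $t$, only cubes with $\ell(Q)>t$ contribute. So the sums over $Q$ and $k$ can be interchanged, by dominated convergence.

The next lemma is the only place where the derivative in \eqref{eq:K1} is used.

\begin{lemma}\label{lem:smooth}
Suppose that $|\kappa|+|Bx\cdot\nabla\kappa|\lesssim1$ for $B\in\mathcal B$. Let $b$ be supported in a unit cube $Q$, and let $R\subset Q$ have depth at most $n-4i$. Then
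\[
 \Big(\fint_R|\kappa*b-\E_n(\kappa*b)|^2\Big)^{1/2}\lesssim2^{-i/4}\big\|\E_i|b|\big\|_2.
\]
\end{lemma}

\begin{proof}
Let $\delta=2^{-i}$ and normalize $\|\E_i|b|\|_2=1$, so that $\|b\|_1\leq1$. After subdividing, we may assume that $R$ has depth $n-3i$. Let $x_0$ be its centre and $r\leq\delta$ its side length. Fix a test function $\chi$ equal to one on $[-\frac12,\frac12]^d$, and put
\[
 a_y(z):=\chi(z)\kappa(x_0-y+rz),\qquad G:=\int a_y\,b(y)\ud y.
\]

Fix $y\in Q$ and $B\in\mathcal B$. Let $e=B(x_0-y)$ and $X=(e+rBz)\cdot\nabla_z$. Let $\mathcal U$ be the set of functions $a$ supported in $\operatorname{supp}\chi$ with $\|a\|_2+\|Xa\|_2\leq1$. Then $a_y\in C\mathcal U$, and multiplication by a coordinate of $Bz$ maps $\mathcal U$ into $C\mathcal U$. Let
\[
 \Sigma_{y,B}:=\{\xi:|\xi|>\delta^{-2},\ |e\cdot\xi|>C_0\delta|\xi|\},\qquad N:=\sup_{a\in\mathcal U}\|\hat a\|_{L^2(\Sigma_{y,B})}\leq1.
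\]
The Fourier transform of the identity
\[
 e\cdot\nabla a=Xa+r(\operatorname{tr}B)a-r\operatorname{div}(aBz)
\]
gives $N\leq C\delta+CC_0^{-1}N$. For large $C_0$, this means $N\lesssim\delta$.

Fix $|\xi|>\delta^{-2}$. Some $B$ has $|B^T\xi|\gtrsim|\xi|$, so the points $y$ with $\xi\notin\bigcup_B\Sigma_{y,B}$ lie in a slab of width $O(\delta)$. The integral of $|b|$ over this slab is $O(\delta^{1/2})$. Hence these $y$ contribute at most $C\delta^{1/4}(\int|\hat a_y(\xi)|^2|b(y)|\ud y)^{1/2}$ to $\hat G(\xi)$. Using Minkowski's inequality for the other $y$, we get $\|\hat G\|_{L^2(|\xi|>\delta^{-2})}\lesssim\delta^{1/4}$.

The low frequency part of $G$ has gradient $O(\delta^{-2})$ in $L^2$. By Poincar\'e's inequality on cubes of side $\delta^3$, it contributes $O(\delta)$.
\end{proof}

Let $\mathcal M_sh(x)$ be the supremum of $\|h\|$ over the cube of depth $s/2$ in $Q$ that contains $x$.

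\begin{lemma}\label{lem:local}
There is $\gamma>0$ such that, if $2\leq s\leq k$, $0\leq n<k$, and $R$ has depth $(n+1-s)_+$ in $Q$, then
\begin{align}
 \av{\|\Delta_nT_Q^kb\|^2}_R^{1/2}&\lesssim2^{-\gamma s}\av{(\E_{s/2}|b|)^2}_Q^{1/2},\label{eq:B}\\
 \av{(\mathcal M_sT_Q^k(1_R\Delta_ng))^2}_Q^{1/2}&\lesssim2^{-\gamma s}\frac{|R|}{|Q|}\av{|\Delta_ng|^2}_R^{1/2}.\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
Rescale so that $|Q|=1$. Without the factor $2^{-\gamma s}$, both bounds are trivial, even in the $V^1$ norm. So we may assume that $s$ exceeds a constant and, by \eqref{eq:interp}, replace $\|\cdot\|$ by the supremum over $t$.

The kernel of $\E_{n+1}T_Q$ is $O(2^n)$-Lipschitz in $y$, and that of $T_Q\E_{n+1}$ is $O(2^n)$-Lipschitz in $x$. If $n<k/4$, the kernels of $\Delta_nT_Q^k$ and $T_Q^k\Delta_n$ are therefore $O(2^{-k/4})$, which suffices.

Let $n\geq k/4$. Cubes of depth $n$ are then at least $s/4$ generations below $R$. The averages in $T_Q^k$ have depth at least $s/2$, so it is enough to treat $T_Q$. The term with $m_Q$ has a Lipschitz kernel and contributes $O(2^{-n})$. What remains has the kernel
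\[
 \kappa(x-y)\,\phi((x-y)/t)\eta_Q(y),\qquad\kappa=\psi K,
\]
and only $t\in[\frac1{40},1]$ matters. For the kernel $\kappa(x-y)$ alone, \eqref{eq:B} holds with the factor $2^{-s/64}$, by Lemma~\ref{lem:smooth} with $i=s/16$. The bound \eqref{eq:C} is the dual of this estimate for $\kappa(-\,\cdot)$.

To insert the factor $\phi\eta_Q$, let $\delta=2^{-\lfloor cs\rfloor}$ with $c$ small. Split $Q$ (for \eqref{eq:B}) or $R$ (for \eqref{eq:C}) into $\delta^{-d}$ equal cubes $J$. Fix $t$. Let $x$ range over one cube of depth $n$ in the first case, and fix $x$ in the second. The factor is then constant up to $O(\delta)$ for $y\in J$, except for a proportion $O(\delta)$ of the cubes $J$, which lie near the truncating sphere. By Cauchy--Schwarz, replacing it by these constants costs $O(\delta^{1/2})$ times the trivial bound. Now apply the bounds for $\kappa$ to each $1_Jb$ or $1_J\Delta_ng$. The resulting factor is $\delta^{-d}2^{-s/64}+\delta^{1/2}$.
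\end{proof}

Write $\|h\|_2^2=\int\|h(x)\|^2\ud x$. Summing \eqref{eq:B} over $R$ and $n$, we obtain
\begin{equation}\label{eq:global}
 \|T_Q^kb\|_2\lesssim k2^{-\gamma s}\big\|\E_{s/2}|b|\big\|_{2},\qquad\sum_{Q\subset R}\|T_Q^kg\|_2^2\lesssim k^32^{-2\gamma k}\int_R|g|^2.
\end{equation}
The second bound follows from the first with $s=k$ and $b=(\E_k-\E_0)g$; for $k=1$, use \eqref{eq:size}.

\begin{lemma}\label{lem:orth}
If $G_Q=T_Q^kh_Q$ for $Q\in\mathscr D^u$, then
\[
 \Big\|\sup_\ell\Big\|\sum_{\ell(Q)\geq\ell}G_Q\Big\|\Big\|_{L^2}\lesssim k\Big(\sum_Q\|G_Q\|_2^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The family $G_Q$ vanishes for $t\geq\ell(Q)$, and equals a function $G_Q^0(x)$ for $t\leq\ell(Q)/40$. At each $x$, the families $G_Q-1_{t<\ell(Q)}G^0_Q$ have boundedly overlapping supports in $t$. So any sum of them has variation $\lesssim(\sum_Q\|G_Q(x)\|^2)^{1/2}$.

The rest is controlled by the $q$-variation of the partial sums of $\sum_QG_Q^0$. Separating the generations modulo $k$ turns this series into $k$ martingales. By L\'epingle's inequality \cite{Lep}, the $L^2$ norm of the $q$-variation of a martingale is bounded by a constant times its $L^2$ norm when $q>2$.
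\end{proof}

By \eqref{eq:global} and Lemma~\ref{lem:orth},
\begin{equation}\label{eq:rest}
 \|\vec Tf-\vec T_0f\|_2\lesssim\|f\|_2,
\end{equation}
and this did not use \eqref{eq:L2}. With \eqref{eq:L2}, it follows that $\vec T_0$ is bounded on $L^2$. Its kernel is a sum of terms supported in $Q\times Q$, of norm $O(|Q|^{-1})$ and with Lipschitz constant $O(\ell(Q)^{-d-1})$. Thus $\vec T_0$ is a standard vector-valued Calder\'on--Zygmund operator. In particular it is of weak type $(1,1)$, and the oscillation of $\|\vec T_0(1_{(3Q)^c}f)\|$ on any cube $Q$ is $\lesssim\inf_QMf$. By \cite[Theorem 1.1]{LO}, these two properties imply $\|\vec T_0f\|\lesssim\mathcal A|f|$ for a sparse operator $\mathcal A$.

As top cubes in $\mathscr D^u$, take those that meet $Q_0$ and have side length in $[\ell(Q_0),2\ell(Q_0))$. On $Q_0$, the larger cubes contribute $\sum_Q\|T_Qf\|\lesssim\av{|f|}_{Q_0}\lesssim Mf$. Theorem~\ref{thm:dom} now follows from the next lemma by summing over $P$, $k$ and $u$.

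\begin{lemma}
In each $\mathscr D^u$, the families $\mathcal L_\nu$ and the sets $Z_{Q,s}$ can be chosen so that, for $k\in\mathcal K_\nu$ and $P\in\mathcal L_\nu$,
\[
 \Big\|\sum_{Q\in\mathcal C(P)}T_Q^kf\Big\|\lesssim\frac1k\av{|f|}_P1_P+\omega(2^{-k/2})\big(S_{k,P}+S_{k,P}^*\big)|f|,
\]
where $S_{k,P}$ is the part of $S_k$ with $Q\in\mathcal C(P)$.
\end{lemma}

\begin{proof}
Fix $\nu$. Write $\Lambda=\Lambda_\nu$, and $X\lessapprox Y$ for $X\lesssim\Lambda^CY$. Suppose that $P$ has been selected. If $f=0$ on $P$, it gets no children. Otherwise normalize $\av{|f|}_P=1$.

\emph{Decomposition of $f$.} Let $O$ and $O_k$ be the unions of the Calder\'on--Zygmund cubes of $f$ in $P$ at heights $4\Lambda$ and $4\Lambda2^{\gamma k}$. Let $g$ and $g_k$ be the good parts, obtained by averaging $f$ over these cubes. Let $\mathcal G$ consist of the subcubes of $P$ not contained in $O$.

For $Q\in\mathcal G$, let $O_{Q,s}$ be the union of the cubes of $O$ with depth in $(s/2,s]$ in $Q$. Suppressing $k$ in the notation, put $O_Q:=\bigcup_{s\leq k}O_{Q,s}$ and $b_{Q,s}:=1_{O_{Q,s}}(f-g_k)$. Deeper bad parts are annihilated by $\E_k$, so
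\[
 T_Q^kf=T_Q^kg_k+\sum_{s\leq k}T_Q^kb_{Q,s}.
\]
Each point lies in at most $k$ sets $O_Q$. Also $|g_k|\lesssim\Lambda2^{\gamma k}$, and $\E_{s/2}|b_{Q,s}|\lesssim\Lambda$ for $s\geq2$. Hence \eqref{eq:global} gives, for $R\in\mathcal G$ and large $s$,
\begin{equation}\label{eq:sum1}
 \sum_{Q\in\mathcal G,\,Q\subset R}\|T_Q^kg_k\|_2^2\lessapprox2^{-\gamma k}|R|,\qquad\sum_{Q\in\mathcal G,\,Q\subset R}\|T_Q^kb_{Q,s}\|_2^2\lessapprox2^{-\gamma s}|R|.
\end{equation}

Let $s$ be large and $\lambda_R:=4\Lambda+\av{|f|}_R$. Call a cube $J$ of depth $n<k$ in $Q$ \emph{heavy} if $\av{|f|}_J>2^{\gamma s}\lambda_R$, where $R\supset J$ has depth $(n+1-s)_+$. Let $H_{Q,s}$ be the union of the heavy cubes. Let $h_{Q,s}$ be $g_k$ averaged over the maximal ones. Then
\begin{equation}\label{eq:heavy}
 \int_Q|g_k-h_{Q,s}|\leq2\int_{H_{Q,s}}|f|.
\end{equation}
On a cube $J$ of depth $n$, either $\Delta_nh_{Q,s}=0$, or $J$ is not heavy and $\Delta_nh_{Q,s}=\Delta_nf$. In the latter case $\Delta_nf=\Delta_ng$ if $J\not\subset O$. If $J\subset O$, then $J\subset O_Q$ and $|\Delta_nf|^2\lesssim2^{\gamma s}\lambda_R\av{|f|}_J$.

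We sum \eqref{eq:C} over $R$ and apply Cauchy--Schwarz, using $\sum_R\lambda_R|R|\leq8\Lambda|Q|$:
\[
 \|\mathcal M_sT_Q^k\Delta_nh_{Q,s}\|_2^2\lessapprox2^{-2\gamma s}\sum_R\frac1{\lambda_R}\int_R|\Delta_nh_{Q,s}|^2\lesssim2^{-\gamma s}\Big(\int_Q|\Delta_ng|^2+\int_{O_Q}|f|\Big).
\]
Summing over $n$ and $Q$ gives
\begin{equation}\label{eq:sum2}
 \sum_{Q\in\mathcal G}\|\mathcal M_sT_Q^kh_{Q,s}\|_2^2\lessapprox2^{-\gamma s}|P|.
\end{equation}

\emph{The children of $P$.} Let $\theta=C_1k^{-4}$ and $G_Q:=T_Q^kg_k+\sum_{s\text{ large}}T_Q^kb_{Q,s}$. Let $\mathcal E$ be the union of $O$ and of all the sets
\[
 \Big\{\sup_\ell\Big\|\sum_{Q\in\mathcal G,\,\ell(Q)\geq\ell}G_Q\Big\|>\theta\Big\},\qquad\{\mathcal M_sT_Q^kh_{Q,s}>\theta\},
\]
where $k\in\mathcal K_\nu$, $s$ is large and $Q\in\mathcal G$. It is a union of dyadic cubes. By \eqref{eq:sum1}, \eqref{eq:sum2}, Lemma~\ref{lem:orth} and \eqref{eq:Lambda}, we can fix $C_1$, independently of $\nu$, so that $|\mathcal E|\leq|P|/\Lambda$. The children of $P$ are the maximal dyadic cubes contained in $\mathcal E$. Note that $\mathcal C(P)\subset\mathcal G$.

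\emph{The sets $Z$.} These are the unions of the following contributions, over all $\nu$, $P$, $k\in\mathcal K_\nu$ and $Q\in\mathcal C(P)$.
\begin{enumerate}
\item To $Z_{Q,k}$ we add $\{\|T_Q^kg_k\|>\theta\}$ and the cubes of $O_k$ of depth at most $k$ in $Q$.
\item For large $s$, $n<k$, and $R$ of depth $(n+1-s)_+$ in $Q$, we add to $Z_{R,s}$ the set $R\cap\{\|\Delta_nT_Q^kb_{Q,s}\|>\theta\}$ and the heavy cubes of depth $n$ in $Q$ that lie in $R$.
\end{enumerate}
To check \eqref{eq:thin} for a cube $R_0$ and a given $s$, fix one of the relevant values $k\in[s,s^4]$.

If $R_1\in\mathcal C(P)$, the cubes $Q\subset R_1$ in $\mathcal C(P)$ contribute total measure $\lessapprox2^{-\gamma s}|R_1|$. For the level sets this is \eqref{eq:sum1}. The added cubes lie in $O_Q$ and have $\av{|f|}>4\Lambda2^{\gamma s}$, whereas $\av{|f|}_{R_1}\leq4\Lambda$. Since $\sum_{P\subsetneq R_0}|P|\leq2|R_0|$, all $Q\subset R_0$ together contribute $\lessapprox2^{-\gamma s}|R_0|$.

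At most $k$ cubes $Q\supsetneq R_0$ contribute, and only through (2). For each such $Q$ and each $n$, the added set has density $\lessapprox2^{-\gamma s}$ in every $R$, by \eqref{eq:B} and the definition of heavy cubes. In view of \eqref{eq:Lambda}, we obtain \eqref{eq:thin} with $\varepsilon=\gamma/3$.

\emph{The pointwise bound.} Write $\omega_k=\omega(2^{-k/2})$ and let $Q\in\mathcal C(P)$. By \eqref{eq:size} and (1),
\[
 \|T_Q^kb_{Q,s}\|\lesssim\omega_k\av{1_{O_{Q,s}\cap Z_{Q,k}}|f|}_Q.
\]
Since $O\subset\mathcal E$, we have $O_{Q,s}\cap Z_{Q,k}\subset\bigcup_{s'\leq s}F_{Q,k,s'}$. The sets $O_{Q,s}$ are disjoint in $s$, and $E_{Q,k,s}$ decreases in $s$. Therefore
\begin{equation}\label{eq:bad}
 \sum_{Q\in\mathcal C(P)}\sum_{s\leq k}1_{E_{Q,k,s}}\|T_Q^kb_{Q,s}\|\lesssim\omega_kS_{k,P}^*|f|.
\end{equation}
This covers all small $s$. It remains to bound $\sum_{Q\in\mathcal C(P)}G_Q(x)$, which has norm at most $\theta$ if $x\notin\mathcal E$.

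Let $x$ belong to a child $L$. The terms for which $L$ has depth greater than $k$ in $Q$ are constant on the dyadic parent of $L$. That parent is not contained in $\mathcal E$, so their sum has norm at most $\theta$.

At most $k$ cubes $Q$ remain. For large $s$, the term $T_Q^kb_{Q,s}(x)$ either occurs in \eqref{eq:bad} or has norm at most $k\theta$, by (2). Suppose that $\|T_Q^kg_k(x)\|>\theta$. Then $x\in F_{Q,k,s}$, where $(s/2,s]$ contains the depth of $L$ in $Q$. We claim that
\[
 \|T_Q^kg_k(x)\|\leq\theta+C\omega_k\av{1_{E_{Q,k,s}}|f|}_Q.
\]
For small $s$ this is \eqref{eq:size}. For large $s$, the cube of depth $s/2$ around $x$ is not contained in $\mathcal E$, so $\|T_Q^kh_{Q,s}(x)\|\leq\theta$. The claim then follows from \eqref{eq:heavy}, because $H_{Q,s}\subset E_{Q,k,s}$. These terms give $\omega_kS_{k,P}|f|$, and all the errors add up to $O(k^3\theta)=O(1/k)$.
\end{proof}

\section{Weighted bounds for thin shifts}\label{sec:shifts}

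Let $(S_k)$ be a sequence of thin shifts, $1<p<\infty$, and
\[
 \sigma:=w^{1-p'},\qquad A\geq[w]_{A_p},\qquad a:=A^{1/(p-1)}.
\]

\begin{proposition}\label{prop:one}
With $\delta_s=1$ for small $s$ and $\delta_s=2^{-cs/a}$ for large $s$,
\[
 \|S_{k,s}\|_{L^p(w)}\lesssim2^{-ck/A}\Big(a\,s^{1/p'}\min\{s,k/s\}^{1/p}+A\,(s\delta_s)^{1/p}\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:all}
For $p=2$ and any numbers $\omega_k\geq0$,
\[
 \Big\|\sum_{k\leq A}\omega_kS_k\Big\|_{L^2(w)}\lesssim A\Big(\sum_{k\leq A}k\omega_k^2\Big)^{1/2}.
\]
\end{proposition}

We may work in one top cube and keep finitely many terms of the shifts. We estimate the pairing of their action on $f\sigma$ with $gw$, where $f,g>0$. Fix $1<r<\min\{p,p'\}$ and put
\[
 f_Q:=\sup_{R\supset Q}\Big(\frac1{\sigma(R)}\int_Rf^r\sigma\Big)^{1/r},\qquad g_Q:=\sup_{R\supset Q}\Big(\frac1{w(R)}\int_Rg^rw\Big)^{1/r}.
\]
For $E\subset Q$ let
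\[
 \alpha_Q(E):=\frac1{f_Q\sigma(Q)}\int_Ef\sigma\leq1,\qquad\beta_Q(E):=\frac1{g_Qw(Q)}\int_Egw\leq1.
\]
Our pairings have the form $\sum_Qc_Qf_Qg_Q\,\sigma(Q)w(Q)/|Q|$. For $S_{k,s}$, the coefficient is $c_Q=\alpha_Q(E_{Q,k,s})\beta_Q(F_{Q,k,s})$.

We recall from \cite{HP} that $\int_QM(1_Qw)\lesssim Aw(Q)$, and that $\av{w^{1+\delta}}_Q\lesssim\av w_Q^{1+\delta}$ for $\delta=c/A$. The same holds for $\sigma$ with $a$ in place of $A$. By H\"older's inequality,
\begin{equation}\label{eq:RH}
 \alpha_Q(E)\lesssim(|E|/|Q|)^{c/a},\qquad\beta_Q(E)\lesssim(|E|/|Q|)^{c/A}.
\end{equation}

We split the cubes according to the condition
\begin{equation}\label{eq:level}
 A'/2<\av w_Q\av\sigma_Q^{p-1}\leq A',\qquad A'=A,A/2,A/4,\dots,
\end{equation}
and assume that $c_Q$ is supported on one such class. Our bounds will contain the summable factor $(A')^{1/p}$. Write
\[
 \Sigma(\mathcal Q):=\sum_{Q\in\mathcal Q}c_Q\frac{\sigma(Q)w(Q)}{|Q|}.
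\]

Construct the principal cubes of $f$ by starting from the top cube and stopping whenever $f_Q$ more than doubles. Do the same for $g$. A \emph{tree} $\mathcal P$ consists of all cubes with given smallest principal ancestors $F$ for $f$ and $G$ for $g$. Its \emph{root} is $H=F\cap G$. It contains all cubes between a member and $H$, and on it $f_Q\eqsim f_F$ and $g_Q\eqsim g_G$.

\begin{lemma}\label{lem:parallel}
Let $\rho_Q,\rho'_Q\geq0$ satisfy $\sum_{Q\subset R}\rho_Q\leq C_\sigma\sigma(R)$ and $\sum_{Q\subset R}\rho'_Q\leq C_ww(R)$ for all $R$. Suppose that for every tree,
\[
 \Sigma(\mathcal P)\leq N_1w(H)^{1/p'}\Big(\sum_{\mathcal P}\rho_Q\Big)^{1/p},\qquad\Sigma(\mathcal P)\leq N_2\sigma(H)^{1/p}\Big(\sum_{\mathcal P}\rho'_Q\Big)^{1/p'}.
\]
Then the pairing is $\lesssim(N_1C_\sigma^{1/p}+N_2C_w^{1/p'})\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}$.
\end{lemma}

\begin{proof}
The weighted dyadic maximal inequality gives $\sum_Ff_F^p\sigma(F)\lesssim\|f\|_{L^p(\sigma)}^p$, and likewise for $g$. A tree with $H=G$ is determined by $G$. By H\"older's inequality, such trees contribute at most a constant times
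\[
 N_1\Big(\sum_Gg_G^{p'}w(G)\Big)^{1/p'}\Big(\sum_Ff_F^p\sum_{Q\subset F}\rho_Q\Big)^{1/p}.
\]
The trees with $H=F$ are treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:count}
If $\av w_Q\leq t$ for all $Q\in\mathcal Q$, then
\begin{equation}\label{eq:count}
 \sum_{Q\in\mathcal Q}\beta_Q(F_{Q,k,s})w(Q)\lesssim s2^{-ck/A}\,t\,\Big|\bigcup\mathcal Q\Big|.
\end{equation}
Suppose that $c_Q\leq\delta\sum_{s'\leq s}\beta_Q(F_{Q,k,s'})$, and let $\tau=\delta s2^{-ck/A}$. For any family $\mathcal Q$ of subcubes of a cube $H$, the sums $X=\sum_{\mathcal Q}c_Q\sigma(Q)$ and $Y=\sum_{\mathcal Q}c_Qw(Q)$ satisfy
\begin{gather}
 X\lesssim\tau a\sigma(H),\qquad Y\lesssim\tau Aw(H),\label{eq:S1}\\
 \Sigma(\mathcal Q)\lesssim(A')^{1/p}\min\big\{(\tau w(H))^{1/p'}X^{1/p},\ (\tau\sigma(H))^{1/p}Y^{1/p'}\big\}.\label{eq:S2}
\end{gather}
\end{lemma}

\begin{proof}
Let $R$ be maximal in $\mathcal Q\cap\mathcal C(P)$. The sets $F_{Q,k,s}$ with $Q\in\mathcal C(P)$ and $Q\subset R$ overlap at most $s$ times. Their union has measure $\lesssim2^{-\varepsilon k}|R|$, by \eqref{eq:thin}. Since $g_Q\geq g_R$, \eqref{eq:RH} shows that they contribute $\lesssim s2^{-ck/A}t|R|$. The sum of $|R|$ over all $P$ and $R$ is at most $3|\bigcup\mathcal Q|$. This proves \eqref{eq:count}.

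Let $\mathcal Q_n$ consist of the cubes of $\mathcal Q$ that satisfy \eqref{eq:level} and $2^n<\av\sigma_Q\leq2^{n+1}$. On it, $\av w_Q\eqsim w_n:=A'2^{-n(p-1)}$. By \eqref{eq:count},
\[
 m_n:=\sum_{\mathcal Q_n}c_Q|Q|\lesssim\tau\Big|\bigcup\mathcal Q_n\Big|.
\]
Hence $X\lesssim\tau\int_HM(1_H\sigma)$ and $Y\lesssim\tau\int_HM(1_Hw)$, which gives \eqref{eq:S1}. Also
\[
 2^nm_n\lesssim\min\{X,\tau\sigma(H)\},\qquad w_nm_n\lesssim\min\{Y,\tau w(H)\}.
\]
Now \eqref{eq:S2} follows from $\Sigma(\mathcal Q)\eqsim\sum_n2^nw_nm_n$ and the elementary bound $\sum_n\min\{w_nx,2^ny\}\lesssim(A'x)^{1/p}y^{1/p'}$.
\end{proof}

Let $j(Q)$ be the depth of $Q$ in the top cube, and let $s_0$ be a large constant. If $s\geq s_0$ and $y\in Z_{Q,s}$, we say that $(Q,s)$ \emph{marks} the interval of integers $[j(Q),j(Q)+s)$ at $y$. Let $N_R(y)$ be the number of integers marked at $y$ by pairs with $Q\subset R$.

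\begin{lemma}\label{lem:pack}
We have $\int_RN_Rf\sigma\lesssim af_R\sigma(R)$ and $\int_RN_Rgw\lesssim Ag_Rw(R)$.
\end{lemma}

\begin{proof}
A finite family of intervals has a disjoint subfamily that covers at least half of its union. Disjoint marked intervals correspond to a chain
\[
 R\supset Q_1\supset Z_{Q_1,s_1}\supset Q_2\supset\dots\supset Z_{Q_n,s_n}\ni y.
\]
So $2^{\varepsilon N_R/4}$ is at most $1$ plus the sum of $2^{\varepsilon(s_1+\dots+s_n)/2}1_{Z_{Q_n,s_n}}$ over all chains. We integrate, applying \eqref{eq:thin} from the innermost cube outwards. For large $s_0$,
\[
 \fint_R2^{\varepsilon N_R/4}\leq\sum_{n\geq0}\Big(C\sum_{s\geq s_0}2^{-\varepsilon s/2}\Big)^n\leq2.
\]
Now apply \eqref{eq:RH} to the sets $\{N_R>t\}$ and integrate in $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
By \eqref{eq:thin} and \eqref{eq:RH}, $\alpha_Q(E_{Q,k,s})\lesssim\delta_s$. So \eqref{eq:S2} holds with $\tau=s\delta_s2^{-ck/A}$. We apply Lemma~\ref{lem:parallel} with $\rho_Q=c_Q\sigma(Q)$ and $\rho'_Q=c_Qw(Q)$. Since $Aa=a^p$, it suffices to show that
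\[
 C_\sigma\lesssim a\min\{s,k/s\},\qquad C_w\lesssim A.
\]
From \eqref{eq:S1} we get $C_\sigma\lesssim as$, which is enough for small $s$. It also gives both claims if $k\leq s_0^4$.

Let $k>s_0^4$. Then $\sum_{Q\subset R}1_{Z_{Q,k}}\leq N_R$. If $s$ is large and $y\in E_{Q,k,s}$, then $[j(Q),j(Q)+2k)$ contains $s$ integers marked by a subcube of $Q$. Hence $\sum_{Q\subset R}1_{E_{Q,k,s}}\leq2kN_R/s$. Lemma~\ref{lem:pack} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let $\Theta:=\sum_{k\leq A}k\omega_k^2>0$. Replace $\sqrt k\,\omega_k$ by
\[
 \max_{k'\leq A}\sqrt{k'}\omega_{k'}\min\{k/k',k'/k\}^{1/4}.
\]
This increases the coefficients and changes $\Theta$ by a bounded factor. So we may assume that
\begin{equation}\label{eq:reg}
 2^{-3/4}\leq\omega_{2k}/\omega_k\leq2^{-1/4}.
\end{equation}
By Proposition~\ref{prop:one}, the terms with small $s$ or with $k\leq s_0^4$ have norm $\lesssim A\sum_kk^{1/4}\omega_k\lesssim A\Theta^{1/2}$. We discard them. Let $\Theta_\nu$ be the part of $\Theta$ with $k\in\mathcal K_\nu$; only those $\nu$ with $\Theta_\nu>0$ will occur.

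\emph{Near and far parts.} Let $W(y)$ be the set of integers marked at $y$ by pairs with $s\leq A$. For $y\in R$, at most $N_R(y)+A$ of them are $\geq j(R)$. Let $D_Q$ be the set of $y\in Q$ such that $W(y)$ contains at least half of some nonempty interval starting at $j(Q)$. Then $Z_{Q,k}\subset D_Q$. Selecting these intervals from left to right shows that
\begin{equation}\label{eq:near}
 \sum_{Q\subset R}1_{D_Q}\leq2(N_R+A).
\end{equation}

Let $E'_{Q,k,s}$ be the set of $y\in Q$ such that some maximal interval of $W(y)$ has length in $[s,k]$ and starts in $(j(Q),j(Q)+2k)$. Then
\begin{equation}\label{eq:anc}
 E_{Q,k,s}\setminus D_Q\subset E'_{Q',k,s}\qquad\text{whenever $Q$ has depth at most $k$ in $Q'$.}
\end{equation}
Indeed, for $y$ in the left-hand set, a marked interval of length at least $s$ starts in $[j(Q),j(Q)+k)$. Since $y\notin D_Q$, the maximal interval containing it starts after $j(Q)$ and is shorter than $k$. Put
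\[
 \Gamma_{Q,\nu}:=\sum_{k\in\mathcal K_\nu}\sum_{s\text{ large}}s\omega_k^2\,\alpha_Q(E'_{Q,k,s})\sigma(Q).
\]
For given $k$ and $s$, a maximal interval of length $h$ is counted by at most $2k$ cubes $Q$, and only if $k^{1/4}<s\leq h\leq k$. This allows boundedly many $\nu$, and $\sum_{s\leq h}s\leq2h$. Together with \eqref{eq:near} and Lemma~\ref{lem:pack}, this shows that
\[
 \rho_Q:=\alpha_Q(D_Q)\sigma(Q)+\sum_\nu\Gamma_{Q,\nu}/\Theta_\nu,\qquad\rho'_Q:=\beta_Q(D_Q)w(Q)
\]
have $C_\sigma,C_w\lesssim A$. It remains to verify the hypotheses of Lemma~\ref{lem:parallel} with $N_1,N_2\lesssim(A'\Theta)^{1/2}$. Fix a tree $\mathcal P$ with root $H$.

Let $F'_{Q,k}$ be the set of points of $\bigcup_sF_{Q,k,s}$ that lie in no such union with a smaller $k$. These sets are disjoint in $k$ and contained in $D_Q$. By \eqref{eq:reg},
\[
 \sum_{k,s}\omega_k\beta_Q(F_{Q,k,s})\lesssim\sum_k\omega_k\beta_Q(F'_{Q,k}).
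\]
Apply the second bound of \eqref{eq:S2} to the coefficients $\beta_Q(F'_{Q,k})$, with $\tau\leq k$, and use Cauchy--Schwarz in $k$. This gives the hypothesis with $N_2$. The first bound of \eqref{eq:S2}, applied to $\alpha_Q(D_Q)\beta_Q(F'_{Q,k})$, gives in the same way the hypothesis with $N_1$ for the contribution of $E_{Q,k,s}\cap D_Q$.

Let $\Sigma_\nu$ be the contribution to $\Sigma(\mathcal P)$ of $E_{Q,k,s}\setminus D_Q$ with $k\in\mathcal K_\nu$. By Cauchy--Schwarz in $\nu$, it suffices to prove
\begin{equation}\label{eq:far}
 \Sigma_\nu\lesssim(A'w(H)\Gamma)^{1/2},\qquad\Gamma:=\sum_{Q\in\mathcal P}\Gamma_{Q,\nu}.
\end{equation}
The sum defining $\Gamma$ is not restricted by \eqref{eq:level}. We may assume that $\Gamma>0$.

\emph{Classification of the far terms.} To each term $(Q,k,s)$ of $\Sigma_\nu$ attach the numbers
\[
 \alpha=\alpha_Q(E_{Q,k,s}\setminus D_Q),\quad\beta=\beta_Q(F_{Q,k,s}),\quad z=s\omega_k\av\sigma_Q,\quad\mu=\beta w(Q)/s.
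\]
Then $\Sigma_\nu=\sum z\alpha\mu$. For $Q\in\mathcal C(P)$ with $P\in\mathcal L_\nu$, let $n(Q)$ be the number of cubes $Q'$ with $Q\subset Q'\subset P\cap H$. These all belong to $\mathcal P$. Given $\lambda>0$, an integer $l\geq1$ and $I\in\{1,2,4,\dots\}$, consider the class of terms with
\[
 \lambda<z\leq2\lambda,\qquad2^{-l}<\beta\leq2^{1-l},\qquad Is\leq\min\{k,s+n(Q)\}<2Is.
\]
We claim that the sums over one class satisfy
\begin{align}
 \sum\alpha\mu&\lesssim2^{-l}A'\Gamma/\lambda^2,\label{eq:f1}\\
 \sum_{Q\subset R}\mu&\lesssim l\,w(R)\quad\text{for every cube }R,\label{eq:f2}\\
 \sum\alpha\mu&\lesssim lI^{-1/2}\big(w(H)+A'\Gamma/\lambda^2\big).\label{eq:f3}
\end{align}
Granting this, take $\lambda=2^i(A'\Gamma/w(H))^{1/2}$ with $i\in\Z$. The class then contributes at most a constant times $(A'w(H)\Gamma)^{1/2}$, multiplied by
\[
 l\min\{2^{-l-i},2^i,I^{-1/2}2^{|i|}\}\leq l\,2^{-|i|/4}2^{-l/8}I^{-1/8}.
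\]
This is summable over $i$, $l$ and $I$, so \eqref{eq:far} follows.

\emph{Proof of \eqref{eq:f1}.} By \eqref{eq:level},
\begin{equation}\label{eq:identity}
 \alpha\mu\eqsim A'\lambda^{-2}\beta\cdot s\omega_k^2\,\alpha\,\sigma(Q).
\end{equation}
Now use \eqref{eq:anc} with $Q'=Q$.

\emph{Proof of \eqref{eq:f2}.} We may assume that $R$ occurs in the class. Throughout the class, $\av w_Q\eqsim A's\omega_k/\lambda$. So $\av w_Q\lesssim k_*^2\av w_R$, where $k_*=\max\mathcal K_\nu$. The subcubes of $R$ whose coronas are at least two $\mathcal L_\nu$-generations below that of $R$ cover a set of measure at most $|R|/\Lambda_\nu$. By \eqref{eq:count} and \eqref{eq:Lambda}, they contribute $\lesssim k_*^4\Lambda_\nu^{-1}w(R)\lesssim w(R)$.

Two generations of coronas remain. It is therefore enough to bound the terms in a single corona $\mathcal C(P)$ by $Cl\,w(U)$, where $U$ is the union of their cubes. Let $v=gw/g_H$. Then $\mu\eqsim v(F_{Q,k,s})/s$, and $v(Q)\lesssim w(Q)$ on $\mathcal P$.

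First take the terms with $s+n(Q)\leq k$. If $x\in F_{Q,k,s}$ lies in the child $L$ of $P$, then $Is\eqsim s+n(Q)$ is comparable to the depth of $L$ in $P\cap H$. So $x$ allows boundedly many $s$, and at most $s$ cubes $Q$ for each. Given $Q$ and $s$, the condition on $z$ and \eqref{eq:reg} allow boundedly many $k$. Hence $\sum\mu\lesssim v(U)\lesssim w(U)$.

The other terms have $k=Is$. For each $s$, let $U_s$ be the union of their cubes and $Y_s$ the union of their sets $F_{Q,k,s}$. Then
\[
 \sum\mu\lesssim\int\Psi v,\quad\text{where }\Psi:=\sum_s1_{Y_s},\qquad\text{and}\qquad w(U_s)\lesssim2^lv(Y_s).
\]
If $s'<s$, then $Y_s\cap Y_{s'}$ is covered by cubes of terms with parameter $s'$ that lie in $U_s$. By \eqref{eq:reg}, their $w$-averages are at most $C(s'/s)^{1/4}$ times those for the parameter $s$. Thus
\[
 v(Y_s\cap Y_{s'})\lesssim\min\{1,2^l(s'/s)^{1/4}\}\,v(Y_s).
\]
Summing gives $\int\Psi^2v\lesssim l\int\Psi v$. By Cauchy--Schwarz, $\int\Psi v\lesssim l\,v(U)\lesssim l\,w(U)$.

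\emph{Proof of \eqref{eq:f3}.} By \eqref{eq:f1}, we may assume that $I\geq2$. Call $Q$ \emph{crowded} if the sum of $\beta/s$, over the terms of the class whose cubes contain $Q$, exceeds $l\sqrt I$. By Chebyshev's inequality and \eqref{eq:f2}, the union of the crowded cubes has $w$-measure $\lesssim I^{-1/2}w(H)$. Applying \eqref{eq:f2} to the maximal ones, we see that their terms contribute $\lesssim lI^{-1/2}w(H)$.

Fix $k$, $s$ and a point $y$. The remaining terms with these parameters and with $Q\ni y$ have $\sum\beta\leq sl\sqrt I$. Suppose that $y\in E_{Q,k,s}\setminus D_Q$ for one of them. By \eqref{eq:anc}, $y\in E'_{Q',k,s}$ for at least $\min\{k,n(Q)\}\geq Is/2$ cubes $Q'\in\mathcal P$. Hence
\[
 \sum_{Q\text{ not crowded}}\beta\,1_{E_{Q,k,s}\setminus D_Q}\leq2lI^{-1/2}\sum_{Q'\in\mathcal P}1_{E'_{Q',k,s}}.
\]
Integrate against $s\omega_k^2f\sigma/f_H$, sum over $k$ and $s$, and use \eqref{eq:identity}.
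\end{proof}

\section{Consequences for weighted norm inequalities}

We use two known results. First, $M$ and all sparse operators have norm $\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}}$ on $L^p(w)$ \cite{Buckley,CMP}. Second, an operator with norm at most $N[w]_{A_2}$ on $L^2(w)$ for all $w\in A_2$ has norm $\lesssim N[w]_{A_p}^{\max\{1,1/(p-1)\}}$ on $L^p(w)$ for all $w\in A_p$ \cite{DGPP}.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:K1}--\eqref{eq:L2}. Then \eqref{eq:main} holds for all $1<p<\infty$ and $w\in A_p$. In particular, if $\int_0^1\omega(t)^2\ud t/t<\infty$ and $\phi$ is smooth, then
\[
 \|V_q^\phi Tf\|_{L^p(w)}\lesssim_\omega[w]_{A_p}^{\max\{1,\frac1{p-1}\}}\|f\|_{L^p(w)}.
\]
With no continuity assumption, and for both smooth and sharp truncations,
\begin{equation}\label{eq:rough}
 \|V_q^\phi Tf\|_{L^p(w)}\lesssim[w]_{A_p}^{\max\{1,\frac1{p-1}\}+\frac12\min\{1,\frac1{p-1}\}}\|f\|_{L^p(w)}.
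\end{equation}
The same bounds hold for $T_*$, since $T_*f\lesssim V_q^\phi Tf+Mf$.
\end{corollary}

\begin{proof}
Let $A=[w]_{A_p}$, so that $m=\min\{a,A\}$. Suppose first that $p=2$ and $k>A$. For $\delta=c/A$, the reverse H\"older inequality gives $[w^{1+\delta}]_{A_2}\lesssim A$. Proposition~\ref{prop:all}, with $Ck$ in place of $A$, gives $\|S_k\|_{L^2(w^{1+\delta})}\lesssim k^{3/2}$. Proposition~\ref{prop:one} gives $\|S_k\|_{L^2}\lesssim2^{-ck}$. By interpolation with change of measure,
\begin{equation}\label{eq:tail2}
 \|S_k\|_{L^2(w)}\lesssim k^{3/2}2^{-ck/A}\lesssim A\sqrt k\,2^{-ck/(2A)}.
\end{equation}
By Cauchy--Schwarz, Proposition~\ref{prop:all} therefore holds without the restriction $k\leq A$. Extrapolation gives, for every $p$ and every fixed number $m$,
\begin{equation}\label{eq:head}
 \Big\|\sum_{k\leq m}\omega_kS_k\Big\|_{L^p(w)}\lesssim\max\{a,A\}\Big(\sum_{k\leq m}k\omega_k^2\Big)^{1/2}.
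\end{equation}

Next we claim that, for $m=\min\{a,A\}$,
\begin{equation}\label{eq:tail}
 \sum_{k>m}\|S_k\|_{L^p(w)}\lesssim\max\{a,A\}\sqrt m.
\end{equation}
For $p=2$ this follows from \eqref{eq:tail2}. Otherwise we sum Proposition~\ref{prop:one} over $s$ and $k$, using $A=a^{p-1}$. For $p<2$ we get
\[
 \sum_k2^{-ck/A}\big(a\sqrt k+Ak^{1/p}\big)\lesssim a\sqrt A+A^{1+1/p}\lesssim a\sqrt A.
\]
For $p>2$ we get
\[
 \sum_k2^{-ck/A}\big(ak^{1/p'}+Aa^{1/p}+Ak^{1/(4p)}\big)\lesssim Aa^{1/p}\log(2A)+Aa^{1/4}\lesssim A\sqrt a.
\]

Duality interchanges $a$ and $A$, so \eqref{eq:head} and \eqref{eq:tail} also hold for $S_k^*$. With $\omega_k=\omega(2^{-k/2})$, the monotonicity of $\omega$ and $\omega(\frac12)\geq\frac12$ give
\[
 1+\sum_{k\leq m}k\omega_k^2+m\,\omega(2^{-m/2})^2\lesssim\int_{2^{-m}}^1\omega(t)^2\frac{\ud t}t.
\]
Insert these bounds into Theorem~\ref{thm:dom} and let $Q_0$ increase to $\R^d$. Fatou's lemma extends the result to all $f\in L^p(w)$.
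\end{proof}

We turn to the lower bounds.

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$, let $\omega$ be as in \eqref{eq:K2}, and let $A$ be large. Put $a=A^{1/(p-1)}$ and $m=\min\{a,A\}$. There are a weight with $[w]_{A_p}\lesssim A$ and a radial kernel $K\in C_c^\infty(\R^d\setminus\{0\})$, satisfying \eqref{eq:K1}--\eqref{eq:L2} uniformly in $A$, such that $Tf=K*f$ obeys
\[
 \|V_q^\phi T\|_{L^p(w)}\geq\|T\|_{L^p(w)}\gtrsim\max\{a,A\}\sqrt m\,\omega(2^{-m}).
\]
For $p=2$ it also obeys
\[
 \|T\|_{L^2(w)}\gtrsim A\Big(\int_{2^{-A}}^{2^{-\sqrt A}}\omega(t)^2\frac{\ud t}t\Big)^{1/2}.
\]
\end{theorem}

Thus the power in \eqref{eq:rough} is sharp for every $p$. For $\omega(t)\eqsim(\log\frac et)^{-\alpha}$, the best $A_2$ bound over our class has exact order $[w]_{A_2}^{3/2-\alpha}$ if $0\leq\alpha<\frac12$, and $[w]_{A_2}(\log[w]_{A_2})^{1/2}$ if $\alpha=\frac12$. For $r>2$, take $\omega(t)\eqsim(\log\frac1t)^{-1/2}(\log\log\frac1t)^{-\beta}$ near zero, with $\frac1r<\beta<\frac12$. It satisfies \eqref{eq:Dr}, but no linear $A_2$ bound holds uniformly over the class.

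\begin{proof}
The operator $T$ will be its own transpose, so by duality we may assume that $p\leq2$. Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, and set
\[
 r=\lfloor\sqrt A/100\rfloor,\qquad l=10r,\qquad W=(r+5)l,\qquad N=\lceil a/r\rceil.
\]

\emph{A Cantor set.} The triadic subcubes of $C_0=[-\frac12,\frac12]^d$ of generation $j$ have side $3^{-j}$ and centres in $3^{-j}\Z^d$. We construct decreasing unions $C_j$ of such cubes, in $N$ rounds of $W$ generations.

Consider the round that starts at $j_0$. Call $n=j_0+l,\dots,j_0+rl$ \emph{active}, and put $\rho=3^{-j_0-(r+3)l}$. For $j_0<j\leq j_0+(r+2)l$, keep only the central child of each cube if $j$ is active, and all children otherwise. Call the resulting cubes \emph{cells}. In a cell with centre $y_0$, keep a single cube of generation $j_0+W$, together with its ancestors. This cube has side $3^{-2l}\rho$ and centre $y_0+h\rho e_1$, where the integer $|h|<3^l/2$ is chosen below.

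Let $f=1_{C_{NW}}/|C_{NW}|$. Then $f\leq\exp(Ca)$, and $f$ has average $1/|C_j|$ on every cube of $C_j$.

\emph{The kernel.} For active $n$, write $\rho=3^{-n-il}$, so that $3\leq i\leq r+2$. Put
\[
 \lambda_n=3^n/\rho,\qquad c_n=\omega(3^{-2il}),\qquad K_n(z)=e(\lambda_n|z|^2/2)\chi_n(|z|)|z|^{-d}.
\]
Here $0\leq\chi_n\leq1$ is smooth, supported in $[3^{-n},3^{l-n}]$ and equal to one on $[3^{1-n},3^{l-n-1}]$, with $|t\chi_n'(t)|\lesssim1$. Let $K=\sum_n\epsilon_nc_nK_n$, with signs $\epsilon_n$ to be chosen.

This kernel is radial and satisfies \eqref{eq:K1} for antisymmetric $B$. On the support of $K_n$ we have $3^l\leq\lambda_n|z|^2\leq3^{2il}$. Since $c_n\min\{1,3^{2il}t\}\lesssim\omega(t)$, condition \eqref{eq:K2} holds. A radial integration by parts bounds each component of $\vec K_{\ell(Q)}*\eta_Q$ by $C3^{-l}$. By \eqref{eq:interp}, its variation is $O(3^{-l/2})$. Only $O(NW)$ scales occur, so $\|\vec T_0u\|\lesssim NW3^{-l/2}Mu\lesssim Mu$ for every function $u$. Now \eqref{eq:rest} gives \eqref{eq:L2}.

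\emph{The test function.} Let $n$ be active and let $P$ be a cube of $C_{n-l}$. Such cubes are at least $2\cdot3^{l-n}$ apart. For each $R\subset P$ of generation $n-1$, let $J_R\supset B_R$ be the cubes with centre $c_R+3^{-n}e_1$ and sides $3^{-n-2}$ and $3^{-2l}\rho$. The cubes $9J_R$ were discarded in the construction, so they do not overlap each other or $\operatorname{supp}f$. Put
\[
 v_R=\frac{|J_R|}{|B_R|}1_{B_R},\qquad g_n(x)=\sum_P\sum_{R\subset P}e(-\lambda_n|x-c_P|^2/2)v_R(x),\qquad g=\sum_n\epsilon_nc_n^{p-1}g_n.
\]

Let $x\in B_R$, and let $y\in P$ lie in the cube of side $3^{-2l}\rho$ centred at $y_0+h\rho e_1$. Up to errors $O(3^{-2l}\rho)$, we have $x-c_P\in3^{-n}\Z^d$ and $y-c_P\in\rho\Z^d$. Both vectors are $O(3^{l-n})$. Modulo integers, and with errors $O(3^{-l})$, it follows that
\[
 \lambda_n(x-c_P)\cdot(y-c_P)\equiv0,\qquad\tfrac12\lambda_n|y-c_P|^2\equiv\tfrac12\lambda_n|y_0-c_P|^2+h\vartheta_n,
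\]
where $\vartheta_n=3^ny_0\cdot e_1$. We used $3^n\rho h^2\leq3^{-l}$ in the second relation. So all $R\subset P$ contribute to $K_n*g_n(y)$ with the same phase. Their absolute values form a Riemann sum of $|x-y|^{-d}$ over about $l$ scales. Therefore
\[
 K_n*g_n(y)=z_ne(h\vartheta_n)+O(1),\qquad|z_n|\eqsim l,
\]
where $z_n$ depends on the cell but not on $h$.

\emph{The choice of $h$.} Call a cell \emph{good} if $\operatorname{dist}(\sum_nm_n\vartheta_n,\Z)\geq3^{-l/2}$ for all nonzero $(m_n)\in\{0,\pm1,\pm2\}^r$, where $n$ runs over the active generations of the round. Fix $(m_n)$ and take the first $n$ with $m_n\neq0$. The ternary digits of $y_0$ in positions $n+1,\dots,n+l-1$ are unrestricted, and they do not affect the later $\vartheta_{n'}$ modulo one. As they vary, the sum is equidistributed on a coset of $3^{1-l}\Z/\Z$. So the proportion of cells that are not good is $O(5^r3^{-l/2})=o(1)$ as $A\to\infty$.

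In a good cell, let $\zeta_n(h)=z_ne(h\vartheta_n)/|z_n|$, and consider the Riesz product $\Pi=\prod_n(1+\operatorname{Re}\zeta_n)\geq0$. Expand it and sum the geometric series in $h$. The averages of $\Pi$ and $\zeta_n\Pi$ are then $1$ and $\frac12$, up to errors $O(2^r3^{-l/2})$. Hence we can choose $h$ with
\[
 \operatorname{Re}\sum_nc_n^pz_ne(h\vartheta_n)\geq\frac13\sum_nc_n^p|z_n|.
\]
In the other cells, take $h=0$. All cells of a round carry the same mass of $f$. The average of $\int(Tf)g$ over the signs is $\sum_nc_n^p\int f\,(K_n*g_n)$. So for some choice of signs,
\begin{equation}\label{eq:pair}
 \Big|\int(Tf)g\Big|\gtrsim l\sum_nc_n^p,
\end{equation}
where $n$ now runs over the active generations of all rounds.

\emph{The weight.} The Coifman--Rochberg inequality \cite{CR} states that $M((Mu)^\theta)\lesssim(1-\theta)^{-1}(Mu)^\theta$ for $0<\theta<1$. If $0\leq u\leq\exp(Ct)$ and $t\geq2$, it shows that
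\[
 u^{[t]}:=u+t^{-1}(Mu)^{1-1/t}\quad\text{satisfies}\quad Mu^{[t]}\lesssim(Mu)^{1-1/t}\leq tu^{[t]}.
\]
Note that $v_R\leq3^{dW}\leq\exp(CA)$. Define
\[
 \sigma_0=f^{[a]},\qquad V=1+\sum_R1_{J_R}v_R^{[A]},\qquad w=\sigma_0^{1-p}V,
\]
so that $\sigma=w^{1-p'}=\sigma_0V^{1-p'}\leq\sigma_0$. Since $Mv_R\lesssim1$ outside $\frac12J_R$, we have $\av V_{J_R}\lesssim1$, and $V\lesssim1$ outside $\bigcup_R\frac12J_R$.

Suppose that a cube $Q$ lies in some $J_R$. Then $\sigma_0$ is comparable to a constant on $Q$, and $\av w_Q\av\sigma_Q^{p-1}\lesssim\av V_Q/\inf_QV\lesssim A$. For any other $Q$, each $J_R$ for which $\frac12J_R$ meets $Q$ lies in a fixed dilate of $Q$, so $\av V_Q\lesssim1$. In that case
\[
 \av w_Q\av\sigma_Q^{p-1}\lesssim\big(\av{\sigma_0}_Q/\inf_Q\sigma_0\big)^{p-1}\lesssim a^{p-1}=A.
\]
Thus $[w]_{A_p}\lesssim A$.

On $\operatorname{supp}f$ we have $w\leq f^{1-p}$, so $\|f\|_{L^p(w)}\leq1$. The cubes $J_R$ attached to a given $n$ have total measure at most $|C_n|$. On them $Mf\lesssim1/|C_n|$, and hence $\sigma_0\lesssim1/(a|C_n|)$. Since $V\geq v_R$,
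\[
 \|g\|_{L^{p'}(\sigma)}^{p'}\leq\sum_nc_n^p\sum_R\int v_R\sigma_0\lesssim\frac1a\sum_nc_n^p.
\]
Combining this with \eqref{eq:pair} and $3^{2il}\leq2^{(i-2)\sqrt A}$, we obtain
\[
 \|T\|_{L^p(w)}\gtrsim l\,a^{1/p'}\Big(\sum_nc_n^p\Big)^{1/p}\gtrsim a\sqrt A\,\Big(\frac1r\sum_{j=1}^r\omega(2^{-j\sqrt A})^p\Big)^{1/p}.
\]
Both assertions follow from the monotonicity of $\omega$.
\end{proof}

\begin{remark}\label{rem:Dini}
Some structural hypothesis such as the derivative bound in \eqref{eq:K1} is needed to go beyond the Dini condition. Suppose that $\int_0^1\omega(t)\ud t/t=\infty$. Let $L=\frac12e_1+\Z^d$ and, for small $\delta$,
\[
 K(x)=\big(1-\operatorname{dist}(x,L)/\delta\big)_+\,\omega(\delta/|x|)\,(1-|x|/R)_+\,|x|^{-d}.
\]
The divergence lets us choose $R$ so that $\int K=1$. Then the size bound, \eqref{eq:K2} and \eqref{eq:L2} hold uniformly in $\delta$. Convolution with $K$ maps the indicator of the $2\delta$-neighbourhood of $L$ to a function that equals one on the $\delta$-neighbourhood of $\Z^d$. Restricting to a large ball, we get $\|T\|_{L^p(w)}\gtrsim\delta^{-d/(2p)}$ for the fixed $A_1$ weight $w=\operatorname{dist}(\cdot,\Z^d)^{-d/2}$.
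\end{remark}

\end{document}
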